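\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\reu}{\mathbb{R}^{n+1}_+}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf A short proof of the $L^2$ commutator estimates for the Dirichlet-to-Neumann map with complex bounded measurable coefficients on $\reu$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We give a short proof of two commutator estimates of Hofmann and Zhang. They concern the Dirichlet-to-Neumann map of a divergence form operator in the upper half-space whose coefficients are $t$-independent and close in $L^\infty$ to a real symmetric matrix. Up to a pointwise term, the commutator is a derivative of the Dirichlet-to-Neumann map with respect to the coefficients, so the first estimate follows from Cauchy's inequality. The second is deduced from the first by Lipschitz truncation. Dahlberg's bilinear estimate is not used.

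\tableofcontents

\section{Introduction}

Let $n\ge1$, and write the points of $\reu=\rn\times(0,\infty)$ as $X=(x,t)$. Consider $\cL=-\operatorname{div}A\nabla$, where $A=A(x)$ is a measurable complex $(n+1)\times(n+1)$ matrix such that, for some $\gamma\in(0,1]$,
\begin{equation}\label{ell}
\operatorname{Re}\big(A(x)\xi\cdot\overline\xi\,\big)\ge\gamma|\xi|^2\quad(\xi\in\mathbb C^{n+1}),\qquad \|A\|_\infty\le\gamma^{-1}.
\end{equation}
We suppose that some real symmetric $A_0=A_0(x)$ satisfies \eqref{ell} and
\begin{equation}\label{close}
\|A-A_0\|_\infty\le\epsilon .
\end{equation}
Given $f\in C_0^\infty(\rn)$, let $u$ be the solution of $\cL u=0$ with $\nabla u\in L^2(\reu)$ and trace $f$. The Dirichlet-to-Neumann map is $\Lambda f=-e_{n+1}\cdot A\nabla u|_{t=0}$, understood in the weak sense, and
\[
[\Lambda,g]f=\Lambda(gf)-g\Lambda f .
\]
We write $\dot H^1(\rn)$ for the completion of $C_0^\infty(\rn)$ under $\|\nabla g\|_2$. Our aim is to reprove the two main results of Hofmann and Zhang \cite{HZ}.

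\begin{theorem}\label{T1}
Assume \eqref{ell} and \eqref{close}, with $\epsilon=\epsilon(n,\gamma)$ small enough. If $g$ is Lipschitz and $f\in L^2(\rn)$, then
\[
\|[\Lambda,g]f\|_2\le C(n,\gamma)\,\|\nabla g\|_\infty\|f\|_2 .
\]
\end{theorem}

\begin{theorem}\label{T2}
Under the same assumptions on $A$, if $g\in\dot H^1(\rn)$ and $f\in L^\infty(\rn)$, then
\[
\|[\Lambda,g]f\|_2\le C(n,\gamma)\,\|\nabla g\|_2\|f\|_\infty .
\]
\end{theorem}

As in \cite{HZ}, the commutator is extended from smooth data by continuity in Theorem \ref{T1}, and by duality in Theorem \ref{T2} (see Section \ref{S5}).

For $A=I$, Theorem \ref{T1} is Calder\'on's commutator theorem \cite{Ca}. Kenig, Lin and Shen \cite{KLS} obtained both estimates for the Laplacian in a Lipschitz domain, and Shen \cite{S} treated symmetric systems with H\"older coefficients. For the Stokes system see \cite{XZZ}, and for H\"older coefficients in smoother domains see \cite{EO}. The arguments of \cite{KLS,S,HZ} rest on Dahlberg's bilinear estimate \cite{D}, which Hofmann \cite{H} extended to the present class of operators. The proof in \cite{HZ} refines that estimate using square function and Carleson measure bounds for derivatives of layer potentials. It also develops the Dirichlet problem with $L^\infty$ data and uses tent space duality.

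We argue differently. Moving the boundary to the graph of $-zg$ and flattening it again replaces $A$ by a $t$-independent matrix $A+zM+O(z^2)$, with $|M|\lesssim|\nabla g|$. The Dirichlet-to-Neumann map of $A+zM$ is holomorphic in $z$, and it is bounded from $\dot H^1$ to $L^2$ for all small complex $z$. Hence so is its derivative at $z=0$. One integration by parts identifies this derivative with the commutator, up to a pointwise term, and Theorem \ref{T1} follows. The same proof works in $L^p$ for $p$ near $2$. That room in the exponent lets us obtain Theorem \ref{T2} by cutting $g$ into Lipschitz pieces.

Several of these ideas have a history. Calder\'on's commutator is the first variation of the Cauchy integral on a Lipschitz graph \cite{CMM}. For the Laplacian, formulas for the shape derivative of $\Lambda$ are standard in water wave theory \cite{L}. Bounds for complex coefficients are used in \cite{AAH} to obtain Lipschitz dependence of solutions on the coefficients. Lipschitz truncation is classical; see \cite{AF}. What we add is the use of these ideas to bypass the bilinear estimate.

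\begin{remark}
The one deep result that we quote is the solvability of the Dirichlet and Regularity problems (Theorem \ref{solv}), which is also the starting point of \cite{HZ}. For Theorem \ref{T1} its $L^2$ case, the case quoted in \cite{HZ}, suffices. For Theorem \ref{T2} we use its known extension to $p$ near $2$.
\end{remark}

Section \ref{S2} collects the background. Theorem \ref{T1} is proved in Section \ref{S3}, localized in Section \ref{S4}, and used in Section \ref{S5} to prove Theorem \ref{T2}. The results we quote are stated for $n\ge2$, so we assume this until Section \ref{S6}, where $n=1$ is reduced to $n=2$.

\section{Preliminaries}\label{S2}

Constants implicit in $\lesssim$ depend only on $n$ and $\gamma$. Dot products and pairings are bilinear, without complex conjugation. The transpose $A^\top$ also satisfies \eqref{ell} and \eqref{close}. Balls in $\R^{n+1}$ and in $\rn$ are written $B(X,r)$ and $\Delta(x,r)$. A function of $x$ is regarded, when needed, as a function of $(x,t)$ that is constant in $t$. For a bounded matrix $A'$ put
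\[
\cE_{A'}(v,w)=\iint_{\reu}A'\nabla v\cdot\nabla w\,dx\,dt .
\]

We say that $w$ has finite energy if $\nabla w\in L^2(\reu)$. If its trace is zero, then $\nabla w$ is an $L^2$ limit of gradients of functions in $C_0^\infty(\reu)$. Let $A'$ be elliptic and $f\in H^{1/2}(\rn)$. By the Lax--Milgram lemma, $\operatorname{div}A'\nabla u=0$ has exactly one finite energy solution with trace $f$, which we call the \emph{$A'$-solution with data $f$}. The Dirichlet-to-Neumann map is given by
\begin{equation}\label{weak}
\langle\Lambda_{A'}f,h\rangle=\cE_{A'}(u,w)=\langle\Lambda_{A'^\top}h,f\rangle ,
\end{equation}
where $w$ is any finite energy function with trace $h\in H^{1/2}(\rn)$. These facts hold for all $n\ge1$; see \cite[Section 2]{AM}. We abbreviate $\cE=\cE_A$, $\Lambda=\Lambda_A$ and $\Lambda^\top=\Lambda_{A^\top}$.

Throughout, $u$ is the $A$-solution with data $f\in C_0^\infty(\rn)$, and $H$ is the $A^\top$-solution with data $h\in C_0^\infty(\rn)$. Let $\chi$ be bounded and Lipschitz on $\overline{\reu}$, with $u\nabla\chi$ and $H\nabla\chi$ in $L^2(\reu)$. By \eqref{weak} and the product rule,
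\begin{equation}\label{green}
\langle\Lambda(\chi f),h\rangle-\langle\Lambda f,\chi h\rangle
=\cE(\chi u,H)-\cE(u,\chi H)
=\iint_{\reu}\big(u\,A\nabla\chi\cdot\nabla H-H\,A\nabla u\cdot\nabla\chi\big).
\end{equation}
This form of Green's identity also underlies \cite{KLS,S,HZ}.

\begin{theorem}[\cite{AAAHK,HMM,HKMP}]\label{solv}
There are $\epsilon_0\in(0,\gamma/2]$ and $q>2$, depending only on $n$ and $\gamma$, with the following property. Let $A'=A'(x)$ be complex with $\|A'-A_0\|_\infty\le\epsilon_0$, and let $q'\le p\le q$. If $w$ is the $A'$-solution with data $f\in C_0^\infty(\rn)$, then
\begin{align}
\sup_{t>0}\|w(\cdot,t)\|_p&\lesssim\|f\|_p,\label{D}\\
\|\Lambda_{A'}f\|_p&\lesssim\|\nabla f\|_p.\label{R}
\end{align}
\end{theorem}

These bounds are weaker than the usual non-tangential estimates for the Dirichlet and Regularity problems. Solvability is proved in \cite[Theorem 1.14]{AAAHK} for $p=2$, and in \cite[Theorem 1.3]{HMM} for $p$ near $2$. The version for finite energy solutions stated here is \cite[Theorem 1.11, Corollary 1.16 and Lemma 2.2]{HKMP}, applied to the real symmetric case of \cite{KP} (see \cite{KS} for the half-space). By density, \eqref{R} holds for all $f\in H^1\cap W^{1,p}$.

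We also need the De Giorgi--Nash--Moser estimate, which is stable under small complex perturbations (\cite{A}; see also \cite[Section 1]{HMM}). It says that there are $\epsilon_1,\alpha>0$, depending only on $n$ and $\gamma$, with the following property. Suppose that $w$ solves $\operatorname{div}A'\nabla w=0$ in $B=B(X,r)$, where $A'(x,t)$ is within $\epsilon_1$ of a real matrix satisfying \eqref{ell}. Then, for distinct $Y,Z\in B(X,r/2)$,
\begin{equation}\label{DGN}
|w(Y)|+\Big(\frac{r}{|Y-Z|}\Big)^{\alpha}|w(Y)-w(Z)|\lesssim\frac1{|B|}\iint_B|w| .
\end{equation}
From now on $\epsilon\le\min(\epsilon_0/2,\epsilon_1)$ and $q'\le p\le q$.

\begin{lemma}\label{point}
If $X=(x,t)\in\reu$ and $d$ is the distance from $X$ to $\supp f\times\{0\}$, then
\[
|u(X)|\lesssim(t/d)^\alpha\,d^{-n/p}\|f\|_p .
\]
The same holds for $H$ and $h$.
\end{lemma}

\begin{proof}
Let $J=\operatorname{diag}(1,\dots,1,-1)$, and extend $A$ by $JAJ$ for $t<0$. The odd extension of $u$ is then a solution in $B(X,d)$, and \eqref{DGN} applies to it. By \eqref{D}, the mean of its modulus over this ball is $\lesssim d^{-n/p}\|f\|_p$. If $t\ge d/2$, use the first term of \eqref{DGN}. Otherwise use the second, with $Y=X$ and $Z=(x,0)$.
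\end{proof}

Finally we recall Meyers' estimate \cite{Me} for the upper left $n\times n$ block $A_\parallel$ of $A$. For $p=2$ it is just ellipticity. It may require us to move $q$ closer to $2$, which we do once and for all.

\begin{lemma}\label{meyers}
Suppose that $F\in H^1(\rn)$ and $\big|\int A_\parallel\nabla F\cdot\nabla\phi\big|\le\kappa\|\nabla\phi\|_{p'}$ for all $\phi\in C_0^\infty(\rn)$. Then $\|\nabla F\|_p\lesssim\kappa$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto gradient fields, which is a matrix of Riesz transforms. By duality $\|\Pi A_\parallel\nabla F\|_p\lesssim\kappa$. We have
\[
\nabla F=\Pi(I-\gamma^3A_\parallel)\nabla F+\gamma^3\Pi A_\parallel\nabla F,\qquad \|I-\gamma^3A_\parallel\|_\infty\le(1-\gamma^4)^{1/2}.
\]
By interpolation, $\|\Pi\|_{p\to p}\to1$ as $p\to2$. So for $q$ close to $2$, the Neumann series for $\nabla F$ converges in both $L^2$ and $L^p$.
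\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

We prove the theorem in $L^p$.

\begin{theorem}\label{Lp}
If $g$ is Lipschitz, $f\in C_0^\infty(\rn)$ and $q'\le p\le q$, then $\|[\Lambda,g]f\|_p\lesssim\|\nabla g\|_\infty\|f\|_p$.
\end{theorem}

The first step bounds the derivative of $\Lambda_A$ with respect to $A$.

\begin{lemma}\label{cauchy}
Let $M=M(x)$ be a bounded matrix, and let $U$ be the $A$-solution with data $F\in H^1\cap W^{1,p}$. Then
\[
|\cE_M(U,H)|\lesssim\|M\|_\infty\|\nabla F\|_p\|h\|_{p'} .
\]
\end{lemma}

\begin{proof}
Normalize $\|M\|_\infty=\epsilon_0/2$. For complex $|z|<1$ put $A_z=A+zM$ and $\psi(z)=\langle\Lambda_{A_z}F,h\rangle$. Since $\|A_z-A_0\|_\infty\le\epsilon_0$, estimate \eqref{R} gives $|\psi(z)|\lesssim\|\nabla F\|_p\|h\|_{p'}$.

Let $U_z$ be the $A_z$-solution with data $F$, and $H_z$ the $A_z^\top$-solution with data $h$. By \eqref{weak},
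\[
\psi(z)-\psi(\zeta)=\cE_{A_z}(U_z,H_\zeta)-\cE_{A_\zeta}(U_z,H_\zeta)=(z-\zeta)\,\cE_M(U_z,H_\zeta).
\]
If $w$ has finite energy and zero trace, then $\cE_{A_z}(U_z-U_\zeta,w)=(\zeta-z)\cE_M(U_\zeta,w)$. Taking $w=\overline{U_z-U_\zeta}$ shows that $\nabla U_z\to\nabla U_\zeta$ in $L^2$ as $z\to\zeta$. Thus $\psi$ is holomorphic in the unit disc and $\psi'(0)=\cE_M(U,H)$. Cauchy's inequality finishes the proof.
\end{proof}

We apply this to a primitive of $u$ in $t$, truncated so that it has finite energy. For $\tau>0$ set
\[
u_\tau(x,t)=u(x,t+\tau),\qquad U(x,t)=-\int_t^{t+\tau}u(x,s)\,ds,\qquad F=U(\cdot,0).
\]
Since $A$ is $t$-independent, $u_\tau$ and $U$ are solutions. Both $\nabla U$ and $\partial_t\nabla U=\nabla(u-u_\tau)$ belong to $L^2(\reu)$, and
\[
\nabla U(\cdot,0)=(\nabla F,f_\tau),\qquad f_\tau=f-u(\cdot,\tau).
\]
By \eqref{D}, we have $F\in H^1\cap L^p$, $f_\tau\in H^{1/2}$ and $\|f_\tau\|_p\lesssim\|f\|_p$.

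\begin{lemma}\label{prim}
Uniformly in $\tau$, we have $\|\nabla U(\cdot,0)\|_p\lesssim\|f\|_p$.
\end{lemma}

\begin{proof}
Given $\phi\in C_0^\infty(\rn)$, let $\Phi(x,t)=\phi(x)\theta(t)$, where $\theta\in C_0^\infty(\R)$ equals $1$ on $[0,\tau]$. Both $\Phi$ and $\Phi_\tau=\Phi(\cdot,\cdot+\tau)$ have trace $\phi$. Hence
\[
-\int_{\rn}A\nabla U(\cdot,0)\cdot\nabla\phi
=\int_0^\tau\!\!\int_{\rn}A\nabla u\cdot\nabla\phi
=\cE(u,\Phi)-\cE(u_\tau,\Phi_\tau)
=\langle\Lambda f_\tau,\phi\rangle=\int_{\rn}f_\tau\,\Lambda^\top\phi .
\]
(This is a version of the Rellich type identity in \cite[Proposition 3.1]{MM}.) By \eqref{R} for $A^\top$, the right side is $\lesssim\|f\|_p\|\nabla\phi\|_{p'}$ in modulus. So is the contribution to the left side of the last component $f_\tau$ of $\nabla U(\cdot,0)$. What remains is $-\int A_\parallel\nabla F\cdot\nabla\phi$, and Lemma \ref{meyers} gives $\|\nabla F\|_p\lesssim\|f\|_p$.
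\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}]
It suffices to bound $\langle[\Lambda,g]f,h\rangle=\langle\Lambda(gf),h\rangle-\langle\Lambda f,gh\rangle$. This number does not change if we subtract $g(0)$ from $g$ and then multiply by a cutoff at a large scale. These operations increase $\|\nabla g\|_\infty$ by a bounded factor, so we may assume that $g$ has compact support. Then $u\nabla g$ and $H\nabla g$ lie in $L^2(\reu)$. For $t<1$ this follows from \eqref{D}, and for $t>1$ from the decay $|u|+|H|=O(t^{-n/2})$ of Lemma \ref{point}.

Define $M=M(x)$ by
\[
M\xi\cdot\zeta=\xi_{n+1}\,A\nabla g\cdot\zeta+\zeta_{n+1}\,A\xi\cdot\nabla g,
\]
so that $\|M\|_\infty\lesssim\|\nabla g\|_\infty$. With $v=\partial_tU=u-u_\tau$,
\[
\cE_M(U,H)=\iint_{\reu}v\,A\nabla g\cdot\nabla H+\iint_{\reu}\partial_tH\,A\nabla U\cdot\nabla g .
\]
Both $H\nabla g$ and $A\nabla U$ belong to $W^{1,2}\big((0,\infty);L^2(\rn)\big)$, so we may integrate by parts in $t$ in the last term. This gives
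\begin{equation}\label{key}
\iint_{\reu}\big(v\,A\nabla g\cdot\nabla H-H\,A\nabla v\cdot\nabla g\big)
=\cE_M(U,H)+\int_{\rn}h\,A\nabla U(\cdot,0)\cdot\nabla g .
\end{equation}
By Lemmas \ref{cauchy} and \ref{prim} and H\"older's inequality, the right side is $\lesssim\|\nabla g\|_\infty\|f\|_p\|h\|_{p'}$ in modulus, uniformly in $\tau$. As $\tau\to\infty$, both $u_\tau\nabla g$ and $\nabla u_\tau$ tend to $0$ in $L^2(\reu)$. By \eqref{green} with $\chi=g$, the left side of \eqref{key} therefore tends to $\langle[\Lambda,g]f,h\rangle$.
\end{proof}

Theorem \ref{T1} is the case $p=2$.

\section{A localized estimate for bounded data}\label{S4}

We first estimate $\Lambda f$ away from the support of $f$. The argument combines the cutoff computation of \cite[Section 2]{AM} with the sum over annuli in \cite[Lemma 4.4]{HZ}.

\begin{lemma}\label{off}
If $f\in C_0^\infty(\rn)$ vanishes on $\Delta(x_0,10r)$, then $\|\Lambda f\|_{L^p(\Delta(x_0,r))}\lesssim r^{n/p-1}\|f\|_\infty$.
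\end{lemma}

\begin{proof}
Our hypotheses are invariant under translation and dilation, so let $x_0=0$ and $r=1$. Take $h\in C_0^\infty(\Delta(0,1))$, and take $\chi\in C_0^\infty(B(0,4))$ equal to $1$ on $B(0,3)$. The left side of \eqref{green} is then $-\langle\Lambda f,h\rangle$. Both $u$ and $H$ vanish on the flat part of the boundary of $S=\{X\in\reu:2<|X|<5\}$. Caccioppoli's inequality at the boundary therefore gives
\[
|\langle\Lambda f,h\rangle|\lesssim\sup_S|u|\,\sup_S|H| .
\]
By Lemma \ref{point}, $\sup_S|H|\lesssim\|h\|_{p'}$. A smooth dyadic partition of unity writes $f$ as a finite sum $\sum_{j\ge2}f_j$, where $|f_j|\le|f|$ and $f_j$ is supported in $\{2^j\le|x|\le2^{j+2}\}$. As $f_j$ also vanishes for $|x|<10$, its support has distance $\gtrsim2^j$ from $S$. Applying Lemma \ref{point} to each $f_j$, we get
\[
\sup_S|u|\lesssim\sum_{j\ge2}2^{-j\alpha}2^{-jn/2}\|f_j\|_2\lesssim\|f\|_\infty .\qedhere
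\]
\end{proof}

\begin{proposition}\label{loc}
Let $g$ be Lipschitz and vanish outside a compact set $K$. If $f\in C_0^\infty(\rn)$ and $q'\le p\le q$, then
\[
\|[\Lambda,g]f\|_p\lesssim|K|^{1/p}\|\nabla g\|_\infty\|f\|_\infty .
\]
\end{proposition}

\begin{proof}
We may assume that $\|\nabla g\|_\infty=\|f\|_\infty=1$; in particular $|K|>0$. Choose $\theta\in C_0^\infty(\rn)$ with $0\le\theta\le1$, $\theta=1$ on $K$ and $|\supp\theta|\le2|K|$. Theorem \ref{Lp} gives $\|[\Lambda,g](\theta f)\|_p\lesssim|K|^{1/p}$. The remainder $f_*=(1-\theta)f$ vanishes on $K$, so $[\Lambda,g]f_*=-g\Lambda f_*$.

If $g(x)\ne0$, then $\Delta(x,|g(x)|)\subset\{g\ne0\}\subset K$. By Vitali's lemma, $\{g\neq0\}$ is covered by countably many balls $\Delta_i=\Delta(x_i,r_i)$ with $r_i=|g(x_i)|/10$, such that the balls $\Delta(x_i,r_i/5)$ are disjoint. We have $|g|\le11r_i$ on $\Delta_i$, and $f_*=0$ on $\Delta(x_i,10r_i)\subset K$. Lemma \ref{off} now gives
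\[
\int_{\rn}|g\Lambda f_*|^p\lesssim\sum_ir_i^p\int_{\Delta_i}|\Lambda f_*|^p\lesssim\sum_ir_i^n\lesssim|K| .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

\noindent{\bf Part 1: reduction to smooth data.}
It is enough to show that
\begin{equation}\label{smooth}
\|[\Lambda,g]f\|_2\lesssim\|\nabla g\|_2\|f\|_\infty\qquad\text{for } f,g\in C_0^\infty(\rn).
\end{equation}
Indeed, for $g,h\in C_0^\infty(\rn)$ the function $\Psi=g\Lambda^\top h-\Lambda^\top(gh)$ is in $L^2$ by \eqref{R}. By \eqref{weak},
\begin{equation}\label{def}
\langle[\Lambda,g]f,h\rangle=\int_{\rn}f\,\Psi
\end{equation}
for all $f\in C_0^\infty(\rn)$. Thus \eqref{smooth} implies $\|\Psi\|_1\lesssim\|\nabla g\|_2\|h\|_2$. For $f\in L^\infty$, formula \eqref{def} is the definition of the commutator adopted in \cite[(5.3)--(5.4)]{HZ}. It therefore defines an $L^2$ function that obeys \eqref{smooth}. The bound extends to $g\in\dot H^1$ by density.

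\medskip
\noindent{\bf Part 2: proof of \eqref{smooth}.}
Let $\|f\|_\infty=1$, and let $m$ be the centered Hardy--Littlewood maximal function of $|\nabla g|$. Since $\nabla g$ is continuous with compact support, $m$ is continuous and tends to $0$ at infinity. So the sets $K_k=\{m\ge2^k\}$, $k\in\mathbb Z$, are compact, and they are empty for large $k$. With $a_k=4^k|K_k|$, the maximal theorem gives
\[
\sum_ka_k\lesssim\|m\|_2^2\lesssim\|\nabla g\|_2^2 .
\]
Recall the pointwise inequality $|g(x)-g(y)|\lesssim|x-y|\,(m(x)+m(y))$; see \cite{Ha}. It shows that the restriction of $g$ to $\rn\setminus K_k$ has a Lipschitz extension $g_k$ to $\rn$ with $\|\nabla g_k\|_\infty\lesssim2^k$. We have $g_k=g$ for large $k$, and $g_{k+1}-g_k$ vanishes outside $K_k$.

Put $T_k=[\Lambda,g_{k+1}-g_k]f$ and $\sigma=1-2/q>0$. Proposition \ref{loc} with $p=q$ and $p=q'$ gives
\[
\|T_k\|_q\lesssim2^{k\sigma}a_k^{1/q},\qquad\|T_k\|_{q'}\lesssim2^{-k\sigma}a_k^{1/q'} .
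\]
Hence, for every $N\in\mathbb Z$,
\[
\|[\Lambda,g-g_N]f\|_2^2=\Big\|\sum_{k\ge N}T_k\Big\|_2^2
\le2\sum_{j\le k}\|T_j\|_q\|T_k\|_{q'}
\lesssim\sum_{j\le k}2^{-(k-j)\sigma}(a_j+a_k)\lesssim\|\nabla g\|_2^2 .
\]
By Theorem \ref{T1}, $\|[\Lambda,g_N]f\|_2\lesssim2^N\|f\|_2$. Letting $N\to-\infty$ proves \eqref{smooth}. \qed

\section{The case $n=1$}\label{S6}

Let $n=1$. We add a variable $y$ and consider $\cL-\partial_y^2$ in $\R^3_+$. Its matrix satisfies \eqref{ell} and \eqref{close} with the same $\gamma$ and $\epsilon$. Denote its form and its Dirichlet-to-Neumann map by $\tilde\cE$ and $\tilde\Lambda$. For $\eta,\zeta\in C_0^\infty(\R)$, write $\eta_R(y)=\eta(y/R)$ and $\zeta_R(y)=\zeta(y/R)$. We claim that, for compactly supported Lipschitz functions $f,h$ on $\R$,
\begin{equation}\label{lift}
\lim_{R\to\infty}R^{-1}\langle\tilde\Lambda(f\eta_R),h\zeta_R\rangle=\langle\Lambda f,h\rangle\int_\R\eta\zeta .
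\end{equation}

Let $u$ be the $A$-solution with data $f$, and let $\delta>0$. Choose compactly supported Lipschitz extensions $\phi$ and $\psi$ of $f$ and $h$ to $\overline{\R^2_+}$, with $\psi$ independent of $\delta$ and $\|\nabla(\phi-u)\|_2\le\delta$. For $W\in C_0^\infty(\R^3_+)$ we have $\cE(u,W(\cdot,y,\cdot))=0$ for every $y$. Therefore
\[
|\tilde\cE(\phi\eta_R,W)|\le C_\eta\big(\delta R^{1/2}+\|\phi\|_2R^{-1/2}\big)\|\nabla W\|_2 .
\]
By ellipticity, the solution with data $f\eta_R$ differs from $\phi\eta_R$ by $O(\delta R^{1/2}+\|\phi\|_2R^{-1/2})$ in energy norm. Also $\|\nabla(\psi\zeta_R)\|_2=O(R^{1/2})$, and
\[
R^{-1}\tilde\cE(\phi\eta_R,\psi\zeta_R)\to\cE(\phi,\psi)\int\eta\zeta,\qquad \cE(\phi,\psi)=\langle\Lambda f,h\rangle+O(\delta).
\]
Letting $R\to\infty$ and then $\delta\to0$ proves \eqref{lift}.

Now fix a nonzero $\eta\ge0$. Apply the estimates for $n=2$ to $f\eta_R$, pair with $h\eta_R$, divide by $R$, and use \eqref{lift}. From \eqref{R} we get $\|\Lambda f\|_2\lesssim\|f'\|_2$, and likewise for $\Lambda^\top$. The multiplier $g(x)$ gives Theorem \ref{T1}. The multiplier $g(x)\eta_R(y)$ gives \eqref{smooth}, because
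\[
\|\nabla(g\eta_R)\|_2=R^{1/2}\|\eta\|_2\|g'\|_2+O(R^{-1/2}).
\]
Part 1 of Section \ref{S5} then gives Theorem \ref{T2}. \qed

\end{document}
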